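\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Wb}{\overline W}

\title{Relatively Anti-Sidorenko Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented graph $\vec H$ is \emph{relatively anti-Sidorenko} if $\hom(\vec H,\vec G)\le 2^{-e(H)}\hom(H,G)$ for every oriented graph $\vec G$. We characterise the oriented trees with this property by an explicit system of polynomial inequalities, solving a problem of Bitonti, Hogan, Noel and Tsarev. Such inequalities are unavoidable: the property is decidable for trees, but is complete for the universal theory of the reals already for trees of diameter eight. The main tool applies to all graphs, and shows that the inequality survives when each class of the colour refinement of $H$ is given its own part of the host. We also answer a question of the same authors by constructing a connected relatively anti-Sidorenko oriented graph with $k$ arcs for every $k\geq16$.
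\end{abstract}

\section{Introduction}

Sidorenko-type problems~\cite{Sid} ask when a random object contains the fewest, or the most, copies of a fixed pattern. For oriented graphs they have mostly been studied in tournaments~\cite{ZZ,SSZ,FHMZ,HMNTW,CCN}. Following earlier work of Griffiths~\cite{Gri}, Bitonti, Hogan, Noel and Tsarev~\cite{BHNT} and, independently, Nie and Wei~\cite{NW} recently allowed the host to be an orientation of an arbitrary graph. We write $H$ for the graph underlying an oriented graph $\vec H$, and $\hom(\cdot,\cdot)$ for the number of homomorphisms.

\begin{defn}
An oriented graph $\vec H$ is \emph{relatively anti-Sidorenko} if
\[\hom(\vec H,\vec G)\le 2^{-e(H)}\hom(H,G)\]
for every oriented graph $\vec G$.
\end{defn}

The connected oriented graphs satisfying the reverse inequality were characterised in~\cite{BHNT,NW} in terms of weakly norming graphs. Much less is known on the anti-Sidorenko side, even for trees. Stars and paths are classified in both papers, and~\cite{BHNT} shows that a family of highly symmetric trees, called perfectly balanced, is relatively anti-Sidorenko. Problem~5.2 of~\cite{BHNT} asks for a characterisation of all relatively anti-Sidorenko trees. Our main result provides one.

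We need two definitions. Let $\vec R$ be an orientation of a rooted tree $R$. For a child $c$ of the root, let $R_c$ be the subtree consisting of $c$ and its descendants, rooted at $c$. Put $\sigma_c=1$ if the arc between the root and $c$ points towards $c$, and $\sigma_c=-1$ otherwise. The \emph{type} of $c$ is the isomorphism class of the undirected rooted tree $R_c$.

\begin{defn}\label{def:model}
The set $\M(R)$ of \emph{models} of a rooted tree $R$ is defined recursively. For each type $S$ of a child of the root, choose a function
\begin{equation}\label{eq:B}
B_S(\sigma,\vec S)=\sum_j p_j(1+\sigma a_j)L_j(\vec S),
\end{equation}
where $(p_j)$ is a finite probability vector, $a_j\in[-1,1]$ and $L_j\in\M(S)$. The corresponding model is the function on orientations of $R$ given by
\[L(\vec R)=\prod_{c}B_{R_c}(\sigma_c,\vec R_c),\]
where $c$ ranges over the children of the root. The empty product is $1$.
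\end{defn}

By induction, models are non-negative and invariant under isomorphisms of rooted oriented trees, and the constant function $1$ is a model. One can think of $2^{-e(R)}L$ as the law of a random orientation of $R$ in which siblings of the same type are treated independently and identically.

\begin{defn}\label{def:neutral}
A rooted oriented tree $\vec R$ is \emph{neutral} if the following holds for every type $S$. If the root has $k$ children of type $S$, then
\begin{equation}\label{eq:neutral}
\sum_{c\,:\,R_c\cong S,\ \sigma_c=\varepsilon}L(\vec R_c)\le \frac k2
\qquad\text{for all $\varepsilon\in\{1,-1\}$ and $L\in\M(S)$.}
\end{equation}
\end{defn}

The longest paths of a tree share their middle vertex or middle edge, which is called \emph{central}. The \emph{halves} of a tree with a central edge are the two components left by deleting that edge, rooted at its ends.

\begin{thm}\label{th:main}
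An oriented tree $\vec T$ is relatively anti-Sidorenko if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $T$ has a central vertex, and $\vec T$ is neutral when rooted there;
\item[(b)] $T$ has a central edge, its halves are isomorphic as undirected rooted trees, and both oriented halves are neutral.
\end{enumerate}
\end{thm}

For example, if $S$ is a star with $d$ leaves rooted at its centre, then its models are the functions $(1+x)^p(1-x)^{d-p}$ with $x\in[-1,1]$, where $p$ is the out-degree of the root. So for trees of diameter at most five, \eqref{eq:neutral} is a list of polynomial inequalities in one variable, and can be tested in polynomial time. When $d=2$ it says that half of the $k$ children have $\sigma_c=\varepsilon$, and that the numbers $n_0,n_1,n_2$ of these with $p=0,1,2$ satisfy $n_0=n_2$ and $n_1\ge 2n_0$. Perfectly balanced trees use only the case $n_0=n_2=0$.

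Theorem~\ref{th:main} also forces a rigid global structure.

\begin{cor}\label{cor:paths}
Let $\vec R$ be neutral, and let $O$ be an orbit of the root-preserving automorphisms of $R$ at distance $j$ from the root. Then each of the $2^j$ orientations of a $j$-edge path occurs equally often among the paths from the root to $O$. Consequently, a relatively anti-Sidorenko tree on $n$ vertices has diameter at most $2\log_2 n+1$.
\end{cor}

One might hope to replace \eqref{eq:neutral} by a purely combinatorial condition. Our second theorem shows that the polynomial inequalities are inherent. Recall that $\exists\R$ is the class of problems reducible in polynomial time to the solvability of systems of polynomial equations and inequalities over $\R$, and that $\forall\R$ consists of their complements; see~\cite{SS}.

\begin{thm}\label{th:complexity}
It is decidable whether an oriented tree is relatively anti-Sidorenko. For each fixed $D\ge8$, the problem is $\forall\R$-complete for trees of diameter at most $D$.
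\end{thm}

In particular, unless $\mathrm{NP}=\mathrm{coNP}$, the property has no certificates that can be checked in polynomial time.

The necessity part of Theorem~\ref{th:main} comes from a reduction valid for all graphs (Theorem~\ref{th:colour}). It uses \emph{colour refinement}, the procedure that starts with all vertices in one class and repeatedly separates vertices having different numbers of neighbours in some class. The final classes are the \emph{colour classes}. Here is a first consequence.

\begin{thm}\label{th:balance}
If $\vec H$ is relatively anti-Sidorenko and $P,Q$ are distinct colour classes of $H$, then $\vec H$ has as many arcs from $P$ to $Q$ as from $Q$ to $P$.
\end{thm}

In almost every graph all colour classes are singletons~\cite{BES}, so almost no graph has a relatively anti-Sidorenko orientation.

Finally, Question~5.3 of~\cite{BHNT} asks whether a connected relatively anti-Sidorenko oriented graph can have $k\equiv3\pmod4$ arcs. No tree does. In general the answer is yes.

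\begin{thm}\label{th:arcs}
For every non-negative integer $k\notin\{3,7,11,15\}$, there is a connected relatively anti-Sidorenko oriented graph with exactly $k$ arcs.
\end{thm}

\textbf{Related work:}
Section~5 of~\cite{BHNT} reports unpublished results of Nie and Wei which describe the relatively anti-Sidorenko trees through a rooted version of the problem, and which imply the congruence obstruction for trees. We have not seen these results, and they may overlap with the passage to rooted trees in Theorem~\ref{th:main}. The idea of weighting a host so that selected homomorphisms dominate comes from~\cite{BCNS} and~\cite[Lemma~4.1]{BHNT}. Here the weights are constructed for every graph, using colour refinement. Applying the AM--GM inequality over oppositely oriented branches is standard in this area~\cite{FHMZ,HMNTW,BHNT}. Lemma~\ref{lem:gradient} is an instance of Lindsay's gradient criterion for maximum likelihood in mixture models~\cite{Lin}.

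\textbf{Notation and terminology:}
We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$, and $A(\vec H)$ for the arc set of $\vec H$. Isomorphisms of rooted trees preserve the root.

\section{Weighted Hosts and Colour Refinement}

A \emph{host} consists of a finite set $X$ with weights $\alpha:X\to[0,\infty)$ and $W:X^2\to[0,\infty)$. Let $\Wb(x,y)=(W(x,y)+W(y,x))/2$, and define
\begin{align*}
h(\vec H)&=\sum_{\phi:V(H)\to X}\ \prod_{v\in V(H)}\alpha(\phi(v))\prod_{(u,v)\in A(\vec H)}W(\phi(u),\phi(v)),\\
h(H)&=\sum_{\phi:V(H)\to X}\ \prod_{v\in V(H)}\alpha(\phi(v))\prod_{uv\in E(H)}\Wb(\phi(u),\phi(v)).
\end{align*}
The following lemma is proved by a standard sampling argument.

\begin{lem}\label{lem:weighted}
An oriented graph $\vec H$ is relatively anti-Sidorenko if and only if $h(\vec H)\le h(H)$ for every host.
\end{lem}

\begin{proof}
Taking $\alpha=1$ and letting $W$ be the adjacency matrix of $\vec G$ gives one direction. For the other, both sides are homogeneous of degree $e(H)$ in $W$, so we may assume that $2\Wb\le1$. Take disjoint sets $V_x$ of size $\lfloor\alpha(x)N\rfloor$ for $x\in X$. Independently for each unordered pair of distinct vertices $a\in V_x$ and $b\in V_y$, include the arc $(a,b)$ with probability $W(x,y)$, the arc $(b,a)$ with probability $W(y,x)$, and neither arc otherwise. Call the result $\vec G_N$. Only $O(N^{v(H)-1})$ maps from $V(H)$ to $V(G_N)$ are not injective. Hence, as $N\to\infty$,
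\[N^{-v(H)}\,\mathbb E\hom(\vec H,\vec G_N)\to h(\vec H),\qquad N^{-v(H)}\,\mathbb E\hom(H,G_N)\to 2^{e(H)}h(H).\]
The inequality follows by taking expectations in the definition.
\end{proof}

We now describe colour refinement formally. Let $\chi_0$ be constant on $V(H)$. Given $\chi_i$, let $n_i(v)$ be the vector whose coordinate $n_i(v)[q]$ is the number of neighbours $u$ of $v$ with $\chi_i(u)=q$, and put $\chi_{i+1}(v)=(\chi_i(v),n_i(v))$. Choose $r$ such that $\chi_r$ and $\chi_{r+1}$ induce the same partition. Write $\chi=\chi_r$, and let $C$ be its set of values, the \emph{colours}. The colour of a vertex determines $\chi_i$ and $n_i$ for all $i\le r$, so we also regard these as functions on $C$.

A \emph{coloured host} is a host together with a map $\kappa:X\to C$. Define $h^\chi(\vec H)$ and $h^\chi(H)$ in the same way as $h(\vec H)$ and $h(H)$, but summing only over maps $\phi$ with $\kappa\circ\phi=\chi$.

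\begin{thm}\label{th:colour}
An oriented graph $\vec H$ is relatively anti-Sidorenko if and only if $h^\chi(\vec H)\le h^\chi(H)$ for every coloured host.
\end{thm}

\begin{proof}
Given a host on $X$, colour $X\times C$ by the second coordinate and let the weights depend only on first coordinates. The colour-preserving sums for this coloured host equal the unrestricted sums for $X$. With Lemma~\ref{lem:weighted}, this proves the ``if'' direction.

For the converse, we find real numbers $w(q)$ and $w(q,q')=w(q',q)$, for $q,q'\in C$, such that $\chi$ is the unique minimiser of
\[w(g)=\sum_{v\in V(H)}w(g(v))+\sum_{uv\in E(H)}w(g(u),g(v))\]
over all maps $g:V(H)\to C$. For $0\le i<r$, let
\[w_i(q)=\|n_i(q)\|_2^2,\qquad w_i(q,q')=-2n_i(q)[\chi_i(q')]-2n_i(q')[\chi_i(q)].\]
Suppose that $\chi_i(g(v))=\chi_i(v)$ for every $v$. Grouping the edge terms by their endpoints gives
\begin{align*}
w_i(g)&=\sum_v\Big(\|n_i(g(v))\|_2^2-2\langle n_i(g(v)),n_i(v)\rangle\Big)\\
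&=w_i(\chi)+\sum_v\|n_i(g(v))-n_i(v)\|_2^2.
\end{align*}
Thus $w_i(g)\ge w_i(\chi)$, with equality exactly when $\chi_{i+1}(g(v))=\chi_{i+1}(v)$ for every $v$.

Now let $g\ne\chi$, and let $i<r$ be the largest index such that $\chi_i(g(v))=\chi_i(v)$ for all $v$. Then $w_j(g)=w_j(\chi)$ for $j<i$, while $w_i(g)>w_i(\chi)$. There are finitely many maps $g$, so $w=\sum_{i<r}K^{-i}w_i$ has the required property for large $K$.

Suppose that $\vec H$ is relatively anti-Sidorenko, and take a coloured host. For $t>0$, replace its weights by
\[\alpha_t(x)=t^{w(\kappa(x))}\alpha(x),\qquad W_t(x,y)=t^{w(\kappa(x),\kappa(y))}W(x,y).\]
Since $w(q,q')$ is symmetric, the term of $\phi$ is multiplied by $t^{w(\kappa\circ\phi)}$ in both $h(\vec H)$ and $h(H)$. Apply Lemma~\ref{lem:weighted}, divide by $t^{w(\chi)}$ and let $t\to0$. Exactly the terms with $\kappa\circ\phi=\chi$ survive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:balance}]
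Take $X=C$, with each element coloured by itself, and set all weights to $1$ except for $W(P,Q)=1+x$ and $W(Q,P)=1-x$. If there are $p$ arcs from $P$ to $Q$ and $q$ arcs from $Q$ to $P$, then Theorem~\ref{th:colour} gives $(1+x)^p(1-x)^q\le1$ for all $x\in[-1,1]$. Differentiating at $x=0$ gives $p=q$.
\end{proof}

\section{Relatively Anti-Sidorenko Trees}

We first reformulate neutrality. We then show that hosts give rise to models, and that every model comes from a coloured host.

\subsection{Models and hosts}

\begin{lem}\label{lem:gradient}
A rooted oriented tree $\vec R$ is neutral if and only if $L(\vec R)\le1$ for every $L\in\M(R)$.
\end{lem}

\begin{proof}
Suppose that $\vec R$ is neutral and that the root has $k\geq1$ children of type $S$. For $B_S$ as in \eqref{eq:B}, inequality \eqref{eq:neutral} gives
\[\sum_{c:R_c\cong S}B_S(\sigma_c,\vec R_c)\le\sum_jp_j\sum_{\varepsilon=\pm1}(1+\varepsilon a_j)\frac k2=k.\]
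By AM--GM, the product of these $k$ non-negative numbers is at most $1$. Multiplying over all types gives $L(\vec R)\le1$.

Conversely, fix $S$, $\varepsilon$ and $L\in\M(S)$. For $t\in[0,1]$, take
\[B_S(\sigma,\vec S)=(1-t)+t(1+\varepsilon\sigma)L(\vec S),\]
and use the constant function $1$ for all other types. The value of the resulting model at $\vec R$ is at most $1$, with equality at $t=0$. Its derivative at $t=0$ is therefore non-positive. This derivative is $2\sum_cL(\vec R_c)-k$, with the sum as in \eqref{eq:neutral}.
\end{proof}

Given a host and $x\in X$, let $h_x(\vec R)$ and $h_x(R)$ denote the sums over maps sending the root to $x$, with the factor $\alpha(x)$ for the root omitted. Write $W^{1}(x,y)=W(x,y)$ and $W^{-1}(x,y)=W(y,x)$.

\begin{lem}\label{lem:hostToModel}
For every rooted tree $R$, every host and every $x\in X$, there is $L\in\M(R)$ such that $h_x(\vec R)=L(\vec R)h_x(R)$ for all orientations $\vec R$.
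\end{lem}

\begin{proof}
We use induction on $v(R)$. For each $y\in X$, choose $a_y\in[-1,1]$ with $W^\sigma(x,y)=\Wb(x,y)(1+\sigma a_y)$ for both signs $\sigma$. Fix a type $S$. By induction there are $L_y\in\M(S)$ with $h_y(\vec S)=L_y(\vec S)h_y(S)$. Let $m_y=\alpha(y)\Wb(x,y)h_y(S)$.

A child $c$ of type $S$ contributes the factor $\sum_ym_y$ to $h_x(R)$, and the factor
\[\sum_y\alpha(y)W^{\sigma_c}(x,y)h_y(\vec R_c)=\sum_ym_y(1+\sigma_ca_y)L_y(\vec R_c)\]
to $h_x(\vec R)$. If $\sum_ym_y>0$, then the ratio of the two factors has the form \eqref{eq:B}. Otherwise both factors vanish, and we take $B_S=1$.
\end{proof}

Let $v_0,\dots,v_j=v$ be the path from the root of $R$ to $v$. The \emph{address} of $v$ is the sequence of isomorphism classes of the undirected subtrees rooted at $v_0,\dots,v_j$. Two vertices have the same address exactly when a root-preserving automorphism maps one to the other.

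\begin{lem}\label{lem:modelToHost}
For each $L\in\M(R)$, there is a host $X(R,L)$ with $\alpha=1$ and the following properties. The pairs with $\Wb>0$ form a rooted forest, and the elements are labelled by addresses of $R$, the label of a child extending that of its parent by one entry. Exactly one element has the address of the root. Finally, for every orientation $\vec R$, the sums $h(\vec R)$ and $h(R)$, restricted to address-preserving maps, equal $L(\vec R)$ and $1$, respectively.
\end{lem}

\begin{proof}
We again use induction. Start with one element $x$ carrying the address of the root. For each type $S$ and each term $p_j(1+\sigma a_j)L_j$ of $B_S$, add a disjoint copy of $X(S,L_j)$, with the class of $R$ prefixed to all of its addresses. Let $y_j$ be the element of this copy corresponding to the root of $S$, and set
\[W(x,y_j)=p_j(1+a_j),\qquad W(y_j,x)=p_j(1-a_j).\]
All other new weights are zero.

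An address-preserving map of non-zero weight sends the root to $x$. Comparing lengths of addresses, it also sends children to children. A child $c$ of type $S$ is therefore sent to one of the corresponding elements $y_j$, and its subtree is sent into that copy. By induction, $c$ contributes $B_S(\sigma_c,\vec R_c)$ to the oriented sum and $\sum_jp_j=1$ to the undirected sum.
\end{proof}

\subsection{Proofs of Theorem~\ref{th:main} and Corollary~\ref{cor:paths}}

The following fact is well known, but we include its short proof.

\begin{lem}\label{lem:orbits}
The colour classes of a tree $T$ are the orbits of its automorphism group.
\end{lem}

\begin{proof}
Automorphisms preserve colours. For the converse, let $T_{u,v}$ be the component of $T-uv$ containing $v$, rooted at $v$. We claim that $T_{u,v}\cong T_{u',v'}$ whenever $uv$ and $u'v'$ are edges with $\chi(u)=\chi(u')$ and $\chi(v)=\chi(v')$. Indeed, there is a colour-preserving bijection from the neighbours of $v$ other than $u$ to the neighbours of $v'$ other than $u'$, and the claim follows by induction on the size of $T_{u,v}$. If $\chi(v)=\chi(v')$, then matching all their neighbours by colour and applying the claim gives an automorphism taking $v$ to $v'$.
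\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $\vec R$ is neutral, then Lemmas~\ref{lem:gradient} and~\ref{lem:hostToModel} give $h_x(\vec R)\le h_x(R)$ for every host and every $x$. In case~(a), multiplying by $\alpha(x)$ and summing gives $h(\vec T)\le h(T)$. In case~(b), both halves are orientations of one rooted tree $R$, so
\[h(\vec T)\le\sum_{x,y}\alpha(x)\alpha(y)W(x,y)h_x(R)h_y(R)=h(T).\]
The equality holds because the other factors are symmetric in $x$ and $y$, which lets us replace $W$ by $\Wb$. By Lemma~\ref{lem:weighted}, both conditions are sufficient.

Now suppose that $\vec T$ is relatively anti-Sidorenko. If $T$ has a central vertex, root it there. Every automorphism fixes the root, so by Lemma~\ref{lem:orbits} we may identify colours with addresses. Applying Theorem~\ref{th:colour} to $X(T,L)$ gives $L(\vec T)\le1$ for all $L\in\M(T)$. Thus $\vec T$ is neutral by Lemma~\ref{lem:gradient}.

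Suppose instead that $T$ has a central edge, oriented from the root of the half $\vec R_1$ to the root of the half $\vec R_2$. Give every vertex its address within its own half. Automorphisms preserve the central edge, and some automorphism exchanges the halves exactly when $R_1\cong R_2$. So colours again coincide with addresses.

For $L_i\in\M(R_i)$, take the disjoint union of $X(R_1,L_1)$ and $X(R_2,L_2)$. Let $x_1$ and $x_2$ be the elements carrying the root addresses, and set $W(x_1,x_2)=2$ and $W(x_2,x_1)=0$. A colour-preserving map of non-zero weight sends the central edge onto $x_1x_2$ and each half into one of the two parts. Hence
\[h^\chi(\vec T)=2L_1(\vec R_1)L_2(\vec R_2),\qquad
h^\chi(T)=\begin{cases}2&\text{if }R_1\cong R_2,\\1&\text{otherwise.}\end{cases}\]
Taking $L_1=L_2=1$ in Theorem~\ref{th:colour} forces $R_1\cong R_2$. Taking just one of the models to be $1$ then shows, by Lemma~\ref{lem:gradient}, that both halves are neutral.
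\end{proof}

Taking $L=1$ in \eqref{eq:neutral} shows that every type occurs an even number of times among the children of the root of a neutral tree. Neutral trees therefore have an even number of arcs. This recovers the result of Nie and Wei that no relatively anti-Sidorenko tree has $3\pmod 4$ arcs.

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
For $v\in O$, let $s_1(v),\dots,s_j(v)$ be the signs along the path from the root to $v$. For non-empty $I\subseteq\{1,\dots,j\}$, let
\[\varphi(\vec R)=\sum_{v\in O}\prod_{i\in I}s_i(v).\]
It suffices to show that all these Fourier coefficients vanish. We may assume that $j\in I$, because the ancestors of $O$ at a given depth form an orbit whose members have equally many descendants in $O$.

We claim that, for any rooted tree $R$ and any such $O$ and $I$, there are models $L_t\in\M(R)$, for $t\in[-1,1]$, with $L_t=1+t\varphi+O(t^2)$. Let $S$ be the type of the children of the root on the paths to $O$. Use the constant function $1$ for all other types. If $j=1$, take $B_S=1+t\sigma$. If $j>1$, let $L'_t\in\M(S)$ be given by induction for the remainder of the path, and take
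\[B_S=\begin{cases}L'_t&\text{if }1\notin I,\\
\frac12(1+\sigma)L'_t+\frac12(1-\sigma)L'_{-t}&\text{if }1\in I.\end{cases}\]
Multiplying over the children of type $S$ proves the claim. If $\vec R$ is neutral, then $L_t(\vec R)\le1$ for $t$ of either sign, and so $\varphi(\vec R)=0$.

In particular $|O|\ge2^j$, so a neutral tree on at most $n$ vertices has depth at most $\log_2n$. The bound on the diameter follows from Theorem~\ref{th:main}.
\end{proof}

\section{Recognising Relatively Anti-Sidorenko Trees}

We begin by showing that Theorem~\ref{th:main} can express the non-negativity of an arbitrary form, subject to one normalisation. Let $\Delta_M$ be the set of probability vectors in $\R^M$.

\begin{lem}\label{lem:encode}
Let $M=2^{\ell+1}$ with $\ell\ge1$. Let $F$ be a homogeneous polynomial of degree $d\geq1$ in $M$ variables with $F(1,\dots,1)=0$, whose coefficients are integers of absolute value at most $N$, where $N\geq1$ is an integer. In time polynomial in $NM^d$, one can construct an oriented tree of diameter eight which is relatively anti-Sidorenko if and only if $F\ge0$ on $\Delta_M$.
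\end{lem}

\begin{proof}
Index the variables by $\Omega=\{1,-1\}^{\{0,\dots,\ell\}}$. Write
\[F(\pi)=\sum_{\omega\in\Omega^d}f_\omega\,\pi_{\omega_1}\cdots\pi_{\omega_d}\]
by assigning the coefficient of each monomial to one word $\omega$. The integers $m_\omega=N-f_\omega$ are non-negative and sum to $NM^d$.

Let $S$ be the rooted tree whose root has children $s_1,\dots,s_\ell$, where $s_i$ has $2i$ children, all of them leaves. For $b\in\Omega$, let $\vec S_b$ be the orientation in which $s_i$ has sign $b_i$, and exactly $i$ of the arcs between $s_i$ and its leaves point towards $s_i$. For a function $B_S$ of the form \eqref{eq:B}, write $B(b)=B_S(b_0,\vec S_b)$. We claim that
\begin{enumerate}
\item[(i)] $\sum_{b\in\Omega}B(b)\le M$ for every choice of $B_S$, and
\item[(ii)] for every $\pi\in\Delta_M$, some choice of $B_S$ gives $B=M\pi$.
\end{enumerate}
The vertices $s_i$ have distinct types. So the possible functions $B$ are exactly the convex combinations of products $(1+b_0a)\prod_{i=1}^\ell B_i(b_i)$, where $a\in[-1,1]$ and each $B_i(\sigma)$ is a convex combination of functions $(1+\sigma a')(1-x^2)^i$ with $a',x\in[-1,1]$. We have $B_i(1)+B_i(-1)\le2$, which gives~(i). Taking $x=0$ and choosing $a$ and the numbers $a'$ in $\{1,-1\}$ gives $M$ times the indicator of any prescribed element of $\Omega$. This gives~(ii).

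Let $Y$ be the rooted tree whose root has $d$ children, all of type $S$. For $\omega\in\Omega^d$, let $\vec Y_\omega$ be the orientation in which the $j$th child has sign $(\omega_j)_0$ and subtree $\vec S_{\omega_j}$. Form $\vec T$ from a new root by attaching, for each $\omega$, $m_\omega$ copies of $\vec Y_\omega$ with sign $1$ and $m_\omega$ copies with sign $-1$. Then $T$ has diameter eight and its root is central. By Theorem~\ref{th:main}, $\vec T$ is relatively anti-Sidorenko exactly when
\[\sum_{\omega\in\Omega^d}m_\omega\prod_{j=1}^dB(\omega_j)\le NM^d\]
for every $B$. The left side is non-decreasing in each value of $B$. By (i) and~(ii), it is therefore necessary and sufficient to check $B=M\pi$ for $\pi\in\Delta_M$. For this choice the left side equals $M^d(N-F(\pi))$.
\end{proof}

We use two published results. Abrahamsen, Adamaszek and Miltzow~\cite{AAM} proved that it is $\exists\R$-complete to decide whether a system of equations of the forms
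\begin{equation}\label{eq:inv}
x_i=1,\qquad x_i+x_j=x_k,\qquad x_ix_j=1
\end{equation}
has a solution in $[1/2,2]^n$. We also need the following form of a bound of Jeronimo and Perrucci~\cite{JP}. Suppose that a polynomial of degree at most four in $k$ variables, with integer coefficients of bit length at most $\tau$, is positive on $\{x\ge0:\sum x_i\le1\}$. Then its minimum there is at least $2^{-\tau2^{O(k)}}$. The repeated squaring used below to exploit such a bound is a standard device; see, e.g.,~\cite{SS}.

\begin{proof}[Proof of Theorem~\ref{th:complexity}]
Let $\vec T$ have $n$ vertices and diameter at most $D$. Its centre can be found, and its subtrees sorted into types, in polynomial time. By Theorem~\ref{th:main} and Lemma~\ref{lem:gradient}, it remains to decide, for at most two rooted trees $\vec R$, whether some $L\in\M(R)$ has $L(\vec R)>1$.

Each function $B_S$ in the recursive description of $L$ matters only through its values on the at most $n$ pairs $(\sigma,\vec S)$ that occur in $\vec T$. By Carath\'eodory's theorem, we may take every sum \eqref{eq:B} to have at most $n+1$ terms. Introduce variables for all the numbers $p_j$ and $a_j$ and for all the intermediate values. This expresses the existence of $L$ by an existential sentence over $\R$ of length $n^{O(D)}$. So the problem is decidable by Tarski's theorem, and lies in $\forall\R$ when $D$ is fixed.

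For hardness, take a system \eqref{eq:inv} in $n$ variables. Substitute $x_i=1/2+2n\pi_i$, and add the equations $2n(\pi_i+\pi_{n+i})=3/2$ for $1\le i\le n$. Multiply every equation by $4$, and let $Q(\pi_1,\dots,\pi_{2n})$ be the sum of the squares of the differences between their two sides. Then $Q$ has degree at most four and polynomially bounded integer coefficients. It has a non-negative zero exactly when the system has a solution in $[1/2,2]^n$, and any such zero has coordinate sum $3/4$. By~\cite{JP}, we can compute a polynomially bounded $m\geq1$ such that, if there is no solution, then $Q\ge2^{-2^m}$ on $\{\pi\ge0:\sum\pi_i\le1\}$.

Let $M$ be the least power of two exceeding $2n+m+1$. For $\pi\in\Delta_M$ and $0\le i\le m$, put $y_i=\pi_{2n+1+i}/4\in[0,1/4]$, and define
\[P(\pi)=Q(\pi_1,\dots,\pi_{2n})+16\sum_{i=0}^{m-1}(y_{i+1}-y_i^2)^2-y_m^2.\]
If the system has a solution, take a non-negative zero of $Q$, set $y_i=\eta^{2^i}$ for a small $\eta>0$, and place the remaining mass on $\pi_M$. This gives $P(\pi)<0$.

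Suppose that the system has no solution but $P(\pi)<0$ for some $\pi\in\Delta_M$. Then
\begin{equation}\label{eq:small}
y_m^2>2^{-2^m}\qquad\text{and}\qquad y_{i+1}<y_i^2+y_m/4\quad\text{for }0\le i<m.
\end{equation}
If $y_i\le y_m/2$ for some $i<m$, then $y_{i+1}<y_i/4+y_m/4\le y_m/2$. Repeating this gives $y_m\le y_m/2$, which is impossible. So $y_i>y_m/2$ for every $i$, and \eqref{eq:small} yields $y_{i+1}<2y_i^2$. Therefore
\[2y_m<(2y_0)^{2^m}\le2^{-2^m},\]
contradicting \eqref{eq:small}. We conclude that $P\ge0$ on $\Delta_M$ exactly when the system has no solution.

Finally, homogenise $256P$ to degree four using $\sum\pi_i=1$, and multiply by $\sum_{i<j}(\pi_i-\pi_j)^2$. The resulting form $F$ has degree six and polynomially bounded integer coefficients, and $F(1,\dots,1)=0$. The last factor vanishes at only one point of $\Delta_M$. By continuity, $F\ge0$ on $\Delta_M$ if and only if $P\ge0$ there. Lemma~\ref{lem:encode} completes the reduction.
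\end{proof}

\section{The Number of Arcs}

The congruence obstruction for trees arises because a central edge forces everything else to be duplicated. In a graph with cycles, the symmetry that reverses such an edge can also fix a vertex, and two more arcs can be attached there.

\begin{proof}[Proof of Theorem~\ref{th:arcs}]
A star whose centre has equal in-degree and out-degree is neutral. By Theorem~\ref{th:main}, one such star deals with even $k$, and two equal such stars with an arc joining their centres deal with $k\equiv1\pmod4$; these examples appear in~\cite{BHNT}. It remains to give an example with $17+2t$ arcs for every $t\ge0$.

Start with vertices $u,v,z$ and the arc $(u,v)$. Add four vertices adjacent to both $u$ and $z$, one for each way of orienting the two edges. Do the same for $v$ and $z$. Finally, attach $t$ in-leaves and $t$ out-leaves to $z$. The resulting oriented graph $\vec H$ is connected and has $17+2t$ arcs.

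Fix a host, and let
\[N(x,y)=\sum_{s\in X}\alpha(s)\Wb(x,s)\Wb(y,s),\qquad d(y)=\sum_{s\in X}\alpha(s)\Wb(y,s).\]
The four numbers $\sum_s\alpha(s)W^{\varepsilon}(x,s)W^{\varepsilon'}(y,s)$, for $\varepsilon,\varepsilon'\in\{1,-1\}$, have mean $N(x,y)$. By AM--GM, their product is at most $N(x,y)^4$. Similarly, an in-leaf and an out-leaf at a vertex mapped to $y$ together contribute at most $d(y)^2$. Summing over the images $x,x',y$ of $u,v,z$ gives
\[h(\vec H)\le\sum_{x,x',y}\alpha(x)\alpha(x')\alpha(y)\,W(x,x')\,N(x,y)^4N(x',y)^4d(y)^{2t}.\]
Apart from $W(x,x')$, the summand is symmetric in $x$ and $x'$. We may therefore replace $W$ by $\Wb$, after which the sum is $h(H)$. The result follows from Lemma~\ref{lem:weighted}.
\end{proof}

\section{Open Problems}

There is no connected example with three arcs. Trees are excluded by Theorem~\ref{th:main}, and an oriented triangle $\vec H$ has $\hom(\vec H,\vec H)\ge1>6/8$. Three values therefore remain.

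\begin{ques}
Is there a connected relatively anti-Sidorenko oriented graph with $7$, $11$ or $15$ arcs?
\end{ques}

Recognition takes polynomial time for trees of diameter at most five, and is $\forall\R$-complete for every fixed bound on the diameter from eight onwards.

\begin{ques}
What is the complexity of recognising relatively anti-Sidorenko trees of diameter six or seven?
\end{ques}

Theorem~\ref{th:colour} gives no information about regular graphs, which have a single colour class. Among cycles, Nie and Wei~\cite{NW} showed that only $C_4$ has a relatively anti-Sidorenko orientation.

\begin{ques}
Does any connected regular graph of degree at least three have a relatively anti-Sidorenko orientation?
\end{ques}

Our results do not settle the conjecture of Fox, Himwich, Mani and Zhou~\cite[Conjecture~1.12]{FHMZ} that every tree has an orientation which is anti-Sidorenko in tournaments. Corollary~\ref{cor:paths} shows that a proof of it must make essential use of the completeness of the host.

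\begin{thebibliography}{99}
\bibitem{AAM} M. Abrahamsen, A. Adamaszek and T. Miltzow. The art gallery problem is $\exists\R$-complete. \emph{J. ACM} 69 (2022), Article 4.
\bibitem{BES} L. Babai, P. Erd\H{o}s and S. M. Selkow. Random graph isomorphism. \emph{SIAM J. Comput.} 9 (1980), 628--635.
\bibitem{BCNS} N. Behague, G. Crudele, J. A. Noel and L. M. Simbaqueba. Sidorenko-type inequalities for pairs of trees. \emph{Random Structures Algorithms} 67 (2025), e70026.
\bibitem{BHNT} V. Bitonti, E. Hogan, J. A. Noel and D. Tsarev. Sidorenko inequalities in oriented graphs. arXiv preprint, 2026.
\bibitem{CCN} H. Chen, F. C. Clemen and J. A. Noel. On tournament anti-Sidorenko orientations of trees. arXiv:2605.14138.
\bibitem{FHMZ} J. Fox, Z. Himwich, N. Mani and Y. Zhou. Variations on Sidorenko's conjecture in tournaments. arXiv:2402.08418.
\bibitem{Gri} S. Griffiths. Quasi-random oriented graphs. \emph{J. Graph Theory} 74 (2013), 198--209.
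\bibitem{HMNTW} X. He, N. Mani, J. Nie, N. Tung and F. Wei. New Sidorenko-type inequalities in tournaments. arXiv:2512.11222.
\bibitem{JP} G. Jeronimo and D. Perrucci. On the minimum of a positive polynomial over the standard simplex. \emph{J. Symbolic Comput.} 45 (2010), 434--442.
\bibitem{Lin} B. G. Lindsay. The geometry of mixture likelihoods: a general theory. \emph{Ann. Statist.} 11 (1983), 86--94.
\bibitem{NW} Nie and Wei. Preprint on oriented Sidorenko and oriented anti-Sidorenko graphs, 2026; cited as described in~\cite{BHNT}.
\bibitem{SSZ} A. Sah, M. Sawhney and Y. Zhao. Paths of given length in tournaments. arXiv:2012.00262.
\bibitem{SS} M. Schaefer and D. \v{S}tefankovi\v{c}. Fixed points, Nash equilibria, and the existential theory of the reals. \emph{Theory Comput. Syst.} 60 (2017), 172--193.
\bibitem{Sid} A. Sidorenko. A correlation inequality for bipartite graphs. \emph{Graphs Combin.} 9 (1993), 201--204.
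\bibitem{ZZ} Y. Zhao and Y. Zhou. Impartial digraphs. arXiv:1906.10482.
\end{thebibliography}

\end{document}
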